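# Multi-Agent Contracts with Individual Outcomes: How to Commission Agents When Rewards Are Only Complement-Free

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hidden-action principal-agent problems in which each of $n$ agents produces an observable *individual* outcome, and the principal's reward depends on all these outcomes. Castiglioni, Marchesi, and Gatti introduced this model and gave algorithms for supermodular and submodular rewards. We address the rest of the complement-free hierarchy, namely *XOS* and *subadditive* rewards, and show that the approximability threshold for XOS rewards is $\log^{3-o(1)} n$.

For XOS rewards and success/failure outcomes, we give a polynomial-time algorithm that uses the standard demand and XOS oracles. It obtains an $\Omega(1/\log^3 n)$ fraction of the optimal principal's *utility* whenever the optimal contract has a constant profit margin. Conversely, no algorithm making $\exp(n^{1/10})$ queries obtains more than an $O((\log\log n/\log n)^3)$ fraction, even if the optimal payments are negligible. The algorithm extends to general outcomes. It also extends to all subadditive rewards with demand queries alone, at the cost of one more logarithm in the reward.

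As consequences, we obtain polylogarithmic guarantees for Bayesian instances and a polynomial-time polylogarithmic approximation for budgeted stochastic probing with an arbitrary monotone subadditive objective.

## 1 Introduction

In a *hidden-action principal-agent problem*, a principal wants some agents to take costly actions that she cannot see. She only sees the random outcomes of these actions, so she commits to a *contract* that ties payments to outcomes.

In many applications every agent has an outcome of their own. For instance, a sponsor who funds several laboratories learns which of them succeeded and can pay each one accordingly, although her reward depends on the whole set of successes. Castiglioni, Marchesi, and Gatti [2023] introduced the computational study of these *principal-multi-agent problems*. They showed that the cheapest way to induce an action can be found separately for each agent. What remains is to choose one action per agent so as to maximize expected reward minus payments. For DR-submodular rewards, they compute a contract with utility about $(1-1/e)R-P$, where $R$ and $P$ are the expected reward and payment of an optimal contract.

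Diminishing returns are a strong requirement. Suppose that the sponsor will pursue only the best of several product lines, each drawing on its own group of laboratories. Her reward is then a maximum of additive functions (XOS), which need not be submodular.

The usual tool for XOS and subadditive functions is a *demand oracle*. If outcomes are deterministic, one demand query finds an optimal contract. However, a demand query selects *outcomes*, while the principal can only select *distributions* over outcomes. In this paper, we determine how much this difference costs.

### 1.1 Original Contributions

After the preliminaries in Section 2, in Section 3 we reduce contract design to a problem of selecting randomly available items.

In Section 4, we give our negative results. With two actions, two outcomes, and XOS rewards, no algorithm making $\exp(n^{1/10})$ queries has approximation ratio $o((\log n/\log\log n)^3)$ (Theorem 1). We also show that any guarantee must depend on the profit margin and on the number of outcomes (Theorem 2).

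In Section 5, we give our main result (Theorem 3). For XOS rewards, success/failure outcomes, and $\ell$ actions per agent, it yields in polynomial time a contract with utility

$$\Omega\left(\frac{\epsilon^7}{\log^3(n\ell/\epsilon)}\right)\big(R-(1+\epsilon)P\big),$$

up to an arbitrarily small additive loss. For constant margins, this matches Theorem 1 up to $\log\log n$ factors. For subadditive rewards, demand queries alone, and a fixed number of outcomes, the guarantee is $R/O(\log^4(n\ell))-P$. In that case one logarithmic factor separates our bounds, and we leave it open.

The algorithm simulates the outcomes once and asks the demand oracle which of them a prophet would buy. It then learns a product distribution that imitates the prophet's purchase, while looking at so little of the purchase that it cannot overfit the simulation.

Finally, in Section 6, we derive the consequences for Bayesian instances and stochastic probing.

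### 1.2 Related Works

**Works on Principal-Agent Problems with Multiple Agents.** Babaioff et al. [2006] introduced the model with a single shared outcome. In that model, Dütting et al. [2023] give a constant-factor approximation for XOS rewards and an $\Omega(\sqrt n)$ lower bound for subadditive ones; see also Feldman et al. [2026]. Their oracles refer to the *expected* reward of a set of working agents, so the difficulty studied here does not arise. Cacciamani et al. [2024] study randomized contracts beyond binary actions. Individual outcomes have been studied with a budget [Goel and Hann-Caruthers 2024] and with anonymous payments [Brustle et al. 2026]. We know of no previous guarantee for XOS or subadditive rewards in the model of Castiglioni et al. [2023].

**Works on Stochastic Optimization with Subadditive Objectives.** Badanidiyuru et al. [2012] treat deterministic budgeted maximization with demand queries. For stochastic probing, Gupta et al. [2017] give an $O(\log W)$-approximation for XOS functions with $W$ explicitly listed clauses. In general, $W$ is exponential in $n$. Li et al. [2025] bound the *adaptivity gap* by $O(\log^2 n)$ for XOS objectives and by $O(\log^3 n)$ for subadditive ones. Their non-adaptive strategy is derived from an optimal decision tree, so it does not give an efficient algorithm. Rubinstein and Singla [2026] prove an $\tilde\Omega(\log^2 n)$ lower bound on the gap. Theorem 1 shows that, for XOS objectives, the computational barrier is strictly larger than the adaptivity gap. Polylogarithmic comparisons between a prophet and *online* selection are due to Rubinstein [2016] and Rubinstein and Singla [2017].

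**Techniques from Earlier Works.** Supporting prices, and their extraction from demand queries, come from Dobzinski et al. [2010] and Dobzinski [2007]. Running multiplicative weights with limited access to the data is in the spirit of Hardt and Rothblum [2010]. Bounding overfitting by mutual information is due to Russo and Zou [2016] and Xu and Raginsky [2017].

Our lower bound hides a planted set, as in Mirrokni et al. [2008]. It uses the disjoint-blocks example of Babaioff et al. [2007] and the container argument of Kleitman and Winston [1982]. Like the bound of Rubinstein and Singla [2026], it needs weights at many scales.

## 2 The Principal–Multi–Agent Problem

There is a set $N$ of $n$ agents, a set of $\ell$ actions, and a set $\Omega$ of $m\ge2$ outcomes. Outcomes are non-negative vectors, and $0\in\Omega$. Action $a$ costs agent $i$ an amount $c_{i,a}\ge0$ and produces an outcome $\omega_i\sim F_{i,a}$, independently of the other agents. Every agent has a null action of cost zero.

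The principal receives $g(\boldsymbol\omega)\in[0,1]$, where $g$ is non-decreasing on $\Omega^n$ and $g(\mathbf 0)=0$. We let $\kappa\ge1$ bound the number of non-zero outcomes in the support of any $F_{i,a}$. Thus $\kappa=1$ for success/failure outcomes.

For a vector $t$, we write $t(S)=\sum_{i\in S}t_i$. The symbol $\log$ denotes the base-2 logarithm.

### 2.1 Contracts and Principal's Optimization Problem

A contract specifies a non-negative payment for each agent and individual outcome. It also recommends to each agent an action that maximizes their expected payment minus cost.

Let $\widehat P_{i,a}$ be the least expected payment with which $a$ can be recommended to $i$. This is the value of a linear program, and we discard actions for which the program is infeasible. By Theorem 1 of Castiglioni et al. [2023], the principal's problem is to find an action profile $\mathbf a$ maximizing

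$$\mathrm{util}(\mathbf a)=R_{\mathbf a}-P_{\mathbf a},\qquad R_{\mathbf a}=\mathbb E_{\omega_i\sim F_{i,a_i}}[g(\boldsymbol\omega)],\qquad P_{\mathbf a}=\sum_i\widehat P_{i,a_i}.$$

We therefore identify contracts with profiles. Our algorithm only uses that $\widehat P\ge0$ and that each agent has an action with $\widehat P_{i,a}=0$.

### 2.2 On the Access to Principal's Rewards

For $S\subseteq N$, let $\boldsymbol\omega_S$ be $\boldsymbol\omega$ with the outcomes outside $S$ set to $0$.

**Definition 1 (Complement-free rewards).** The function $g$ is *subadditive* if $g(\boldsymbol\omega)\le g(\boldsymbol\omega_S)+g(\boldsymbol\omega_{N\setminus S})$ for all $\boldsymbol\omega$ and $S$. It is *XOS* if it is a maximum of *clauses* $\sum_i t_{i,\omega_i}$ with $t\ge0$ and $t_{i,0}=0$.

XOS and DR-submodular rewards are subadditive. We say that $t\in\mathbb R_+^N$ *supports* $\boldsymbol\omega$ if $t(S)\le g(\boldsymbol\omega_S)$ for all $S$.

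**Definition 2 (Oracles).**

- A *value oracle* returns $g(\boldsymbol\omega)$.
- A *demand oracle* takes prices $p_{i,\omega}\in[0,\infty]$ with $p_{i,0}=0$ and returns a maximizer of $g(\boldsymbol\omega)-\sum_ip_{i,\omega_i}$.
- A *$\beta$-support oracle*, for $\beta\ge1$, returns a vector that supports $\boldsymbol\omega$ and whose sum is at least $1/\beta$ times that of any supporting vector.

Each oracle is a fixed function of its query, and a value oracle is always available. The standard *XOS oracle* returns a clause attaining $g(\boldsymbol\omega)$, so it is a $1$-support oracle. The following fact is known [Dobzinski 2007].

**Lemma 1.** *For subadditive $g$, a demand oracle yields a $2\lceil\log 2n\rceil$-support oracle.*

## 3 Reducing Principal–Multi–Agent Problems to Item Selection

An *item* is a triple $e=(i,a,\omega)$ with $\omega\ne0$ and

$$q_e:=\Pr_{\omega'\sim F_{i,a}}[\omega'\ge\omega]>0.$$

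Its *price* is $p_e=\widehat P_{i,a}/q_e$. Intuitively, the item says that agent $i$ plays $a$ and reaches the target $\omega$, and $p_e$ is the payment per success. We let $E_i$ be the set of items of agent $i$. There are at most $\nu=n\ell m$ items overall.

A set of items is *consistent* if it has at most one item per agent. For such a set $S$, we let $g(S)$ be the reward when its agents have their target outcomes and all other agents have outcome $0$. We write $g_e=g(\{e\})$.

**Definition 3 (Plan).** A *plan* is a vector $z\ge0$ on the items with $\sum_{e\in E_i}z_e/q_e\le1$ for all $i$. The random consistent set $X(z)$ contains each item $e$ with probability $z_e$, independently across agents. The *profit* of $z$ is

$$\Phi(z)=\mathbb E\,g(X(z))-\sum_ep_ez_e.$$

Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$. An item $e\in E_i$ is *available* if $\xi_i\le q_e$.

**Definition 4 (Selection).** A *selection* is a random consistent set of available items, arbitrarily correlated with $\xi$, whose vector of marginal probabilities is a plan.

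Our algorithm will output plans and compete with selections. The next lemma relates both to contracts.

**Lemma 2.** *Let $g$ be subadditive.*

1. *From a plan $z$, one can sample a profile with expected utility at least $\Phi(z)$.*
2. *Every profile $\mathbf a$ has a selection $S$ with $\mathbb E\,p(S)\le P_{\mathbf a}$ and $\mathbb E\,g(S)\ge R_{\mathbf a}/\kappa$.*
3. *If outcomes are scalars, then for any $\rho\in(0,1)$ the last bound can be replaced by $(R_{\mathbf a}-\rho)/\lceil\log(n/\rho)\rceil$.*

## 4 Inapproximability with XOS Rewards

In this section, an algorithm is *query-efficient* if it makes at most $\exp(n^{1/10})$ value, demand, and XOS queries. It may be randomized, and its running time is unrestricted.

**Theorem 1.** *For infinitely many $n$ and every query-efficient algorithm, there is an instance with $n$ agents, two actions, two outcomes, and an XOS reward such that:*

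1. *some contract has $R\ge1/6$ and $P=O(1/\log^3n)$;*
2. *with probability at least $9/10$, the algorithm's contract has utility $O((\log\log n/\log n)^3)$.*

The proof hides a good team behind a *decoy* reward. Every dense set of agents contains a subset of high decoy value, so demand queries only ever return decoys. Yet every affordable team has low *expected* decoy value.

The decoy gains a factor of about $\log n/\log\log n$ from each of three requirements. Whole blocks of agents must succeed together. The successful blocks must form a clique in a Ramsey graph. Finally, the cliques used at one level of agents determine which agents are useful at the next level.

The next result explains the other two parameters in our guarantee.

**Theorem 2.** *For infinitely many $n$ and every query-efficient algorithm, there are instances with two actions and XOS rewards as follows. Each bound on the algorithm holds with probability at least $9/10$.*

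1. *For any $\epsilon\in[n^{-1/16},1/4]$, there is one with $\kappa=1$ in which the optimal utility is at least $\epsilon/9$ and the algorithm obtains $O(\epsilon^2)$.*
2. *For any integer $\kappa\in[8,n^{1/8}]$, there is one in which some contract has $R\ge0.3$ and $P\le2/\kappa$, and the algorithm obtains $O(n^{-1/16})$.*

Thus the approximation ratio must grow polynomially as the margin shrinks. Moreover, with general outcomes, a polylogarithmic ratio requires $R/P=\Omega(\kappa)$.

## 5 Principal-Multi-Agent Problems with Subadditive Rewards

Fix $\epsilon\in(0,1]$ and let $L=\ln(4\nu/\epsilon)$.

**Theorem 3.** *There is an absolute constant $c\in(0,1/4]$ with the following property. Given demand and $\beta$-support oracles for a subadditive reward, and $\rho\in(0,1)$, one can compute a contract whose utility is, with high probability, at least*

$$\frac{c\,\epsilon^7}{L^3}\,\max_{\mathbf a}\left(\frac{R_{\mathbf a}}{\beta\kappa}-(1+\epsilon)P_{\mathbf a}\right)-\rho .$$

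*The running time is polynomial in the instance size, $1/\epsilon$, and $1/\rho$. If outcomes are scalars, $\kappa$ can be replaced by $\lceil\log(2n/\rho)\rceil$.*

We have not optimized the exponent of $\epsilon$. Taking $\beta=1$, or taking $\epsilon=1$ and using Lemma 1, gives the following.

**Corollary 1.** *Up to an additive loss $\rho$, the following utilities can be obtained in polynomial time with high probability.*

1. *An $\Omega(\epsilon^7/L^3)$ fraction of the optimum, for XOS rewards with demand and XOS oracles, if $\kappa=1$ and some optimal contract has $P\le(1-2\epsilon)R$.*
2. *At least $R_{\mathbf a}/O(\kappa\log^4\nu)-P_{\mathbf a}$ for every $\mathbf a$, for subadditive rewards with a demand oracle.*

We prove Theorem 3 against the stronger benchmark

$$\mathrm{VAL}=\sup_{\text{selections }S}\ \mathbb E\big[g(S)/\beta-(1+\epsilon)p(S)\big].$$

### 5.1 The Prophet's Purchase

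An item is *rare* if $q_e\le\epsilon/(2n)$, and *common* otherwise. For a *scale* $u\ge0$, let

$$V(u)=\max_S\Big\{g(S)/\beta-\sum_{e\in S}\big(p_e+\max\{u,\epsilon p_e\}\big)\Big\},$$

where $S$ ranges over the consistent sets of available common items. Given $\xi$, one demand query finds a maximizer $S_u$, by pricing each agent-outcome pair through its cheapest available common item.

Let $E^u$ be the set of common items with $\epsilon p_e<2u$. We call $D=S_u\cap E^u$ the *prophet's purchase*. We also define

$$\Pi=\mathbb E\,V(0),\qquad h=\max\Big\{0,\max_eq_e(g_e-p_e)\Big\}.$$

Let $\mathcal U$ be the set of scales $2^jh/(2n)$, for $j=0,1,\dots$, that are smaller than $2nh/\epsilon$.

**Lemma 3.**

1. *One can compute two plans with profits at least $h$ and $(\mathrm{VAL}-\Pi)/2$, respectively.*
2. *If $\Pi>h$, then for some $u\in\mathcal U$ the number $r=\mathbb E|D|$ satisfies $r\ge\Pi/(6Lu)\ge\epsilon/(12nL)$.*
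3. *Every $B\subseteq D$ satisfies $g(B)\ge\beta\,(p(B)+u|B|)$.*

Choosing the scale costs the first logarithm. It remains to find a plan with profit about $ur/L^2$.

### 5.2 Flattening Supporting Vectors

Supporting vectors will serve as feedback for a learning algorithm, so their entries must be bounded. Let

$$b=3u/\epsilon,\qquad\Lambda=180u/\epsilon^2.$$

Every $e\in E^u$ has $p_e+u\le b$.

For a consistent set $M\subseteq E^u$, the vector $\mathrm{Flat}(M)\in\mathbb R_+^M$ is computed as follows. Start from $t=0$ and repeat these steps $n$ times:

1. Query the support oracle on $\{e\in M:t_e<\Lambda/2\}$.
2. If the answer sums to more than $nb$, scale it down to sum $nb$.
3. Add $1/n$ times the resulting vector to $t$.

**Lemma 4.** *The vector $t=\mathrm{Flat}(M)$ has entries in $[0,\Lambda]$ and satisfies $t(B)\le g(B)$ for all $B\subseteq M$. Moreover, $t(M)\ge p(Y)+0.9\,u|Y|$ for all $Y\subseteq M\cap D$.*

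Note that $\mathrm{Flat}$ is not told which items of $M$ belong to $D$.

### 5.3 Approximation Algorithm

For a sufficiently small absolute constant $c_0>0$, set

$$\tau=\lceil200(\Lambda/u)^2L\rceil,\qquad\eta=\frac{\sqrt{2L/\tau}}{\Lambda},\qquad\delta=\frac{c_0\epsilon^6}{L^2}.$$

**Algorithm 1: Learn$(u,W)$.**

1. Draw $\xi$ and compute $D$. Let $\mu$ be the uniform distribution on $E^u$.
2. For $s=1,\dots,\tau$:
   - Let $\theta_i=W\mu(E_i)$. Call an item $e\in E_i$ *blocked* if $q_e<\theta_i$.
   - Let $z^s_e=W\mu_e$ for unblocked $e\in E^u$, and $z^s_e=0$ otherwise.
   - Draw $X\sim X(z^s)$. Draw $Y\subseteq D$ by keeping each item independently with probability $\delta$.
   - Let $M$ consist of $Y$ and the items of $X$ whose agents do not appear in $Y$.
   - For each $e\in E^u$ of agent $i$, let $\sigma_e$ be the entry of $e$ in $\mathrm{Flat}((M\setminus E_i)\cup\{e\})$.
   - Let $\gamma_e=\sigma_e-p_e$ if $e$ is unblocked, and $\gamma_e=0$ otherwise.
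   - Multiply each $\mu_e$ by $\exp(\eta\gamma_e)$ and normalize.
3. Return $z^s$ for a uniformly random $s$.

Each $z^s$ is a plan, because the unblocked items of agent $i$ have $q_e\ge\theta_i$.

Intuitively, $\gamma_e$ measures how profitable $e$ looks next to a sample of the prophet's purchase. Items of $D$ gain about $u$ on average. Unless the current plan is profitable, items drawn from it gain much less, so $\mu$ moves toward $D$.

The danger is that $\mu$ concentrates on $D$ itself and asks its agents to succeed more often than they can. This is what blocking detects. The next lemma shows that it seldom happens, because the learner knows little about $\xi$.

**Lemma 5.** *In every round, the expected number of blocked items of $D$ is at most*

$$\tau\delta r\ln\frac{3\nu}{\delta r}+2W.$$

The other two logarithms appear here. There are $\tau\approx L$ rounds, and each sampled item reveals about $L$ bits.

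**Lemma 6.** *Suppose that $r\ge\epsilon/(12nL)$ and $0<W\le\epsilon\delta r/30$. Then the output $z$ of Learn$(u,W)$ satisfies*

$$\mathbb E\big[(|D|+W/\delta)\,\Phi(z)\big]\ge uWr/2.$$

The final algorithm runs Learn$(u,W)$ polynomially many times for each $u\in\mathcal U$ with $E^u\neq\varnothing$ and each power of two $W\in[\epsilon^2\delta/(720nL),\,n]$. It samples a profile from each resulting plan, and polynomially many profiles from the two plans of Lemma 3. It then estimates all their utilities by sampling and returns the best profile.

## 6 Bayesian and Budgeted Problems

### 6.1 Bayesian Principal-Multi-Agent Problems

In a Bayesian instance, each agent has a private type that determines their costs and outcome distributions. The type profile $\boldsymbol\vartheta$ is drawn from an explicitly listed prior $\lambda$.

A *menu* $\Gamma$ maps reported types to a distribution over contracts. It is *DSIC* if reporting truthfully and following the recommendation is optimal for every agent, whatever the others report. We write $R_\Gamma$ and $P_\Gamma$ for its expected reward and payment.

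Castiglioni et al. [2023, Section 6.4] prove the following reduction. Suppose that, for all $\boldsymbol\vartheta$, weights $w_{i,a}$, and $\rho'>0$, one can find an inducible profile $\mathbf a$ such that

$$\lambda_{\boldsymbol\vartheta}R_{\boldsymbol\vartheta,\mathbf a}-\sum_iw_{i,a_i}\ \ge\ \alpha\lambda_{\boldsymbol\vartheta}R_{\boldsymbol\vartheta,\mathbf a'}-\sum_iw_{i,a'_i}-\rho'\qquad\text{for all inducible }\mathbf a',\tag{1}$$

in time polynomial in the instance size, $\max|w_{i,a}|$, and $1/\rho'$. Then one can compute a DSIC menu with utility at least $\alpha R_\Gamma-P_\Gamma-\rho$ for every DSIC menu $\Gamma$, in time polynomial in the instance size and $1/\rho$.

**Corollary 2.** *For subadditive rewards with demand and $\beta$-support oracles, such a menu can be computed with high probability for $\alpha=\Omega(1/(\beta\kappa\log^3\nu))$.*

For XOS rewards with fixed $\ell$ and $m$, Theorem 1 shows that this is tight up to $\log\log n$ factors.

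### 6.2 Budgeted Stochastic Probing

Here each element $i\in N$ is active independently with probability $q_i>0$, and probing it costs $c_i\le B$. A policy probes elements adaptively at total cost at most $B$. It earns $g$ of the set of active probed elements. Let $\mathrm{OPT}$ be the value of the best policy.

**Corollary 3.** *For subadditive $g$ with demand and $\beta$-support oracles, one can compute, in polynomial time and with high probability, a fixed set of cost at most $B$ and expected value at least*

$$\mathrm{OPT}/O(\beta\log^3n)-\rho.$$

*For XOS objectives, no query-efficient algorithm that outputs a fixed set has ratio $o((\log n/\log\log n)^3)$.*

## References

- M. Babaioff, M. Feldman, N. Nisan. 2006. Combinatorial agency. *EC*.
- M. Babaioff, N. Immorlica, R. Kleinberg. 2007. Matroids, secretary problems, and online mechanisms. *SODA*.
- A. Badanidiyuru, S. Dobzinski, S. Oren. 2012. Optimization with demand oracles. *EC*.
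- J. Brustle, P. Dütting, S. Leonardi, T. Ponitka, M. Russo. 2026. Anonymous contracts. arXiv:2602.12118.
- F. Cacciamani, M. Bernasconi, M. Castiglioni, N. Gatti. 2024. Multi-agent contract design beyond binary actions. arXiv:2402.13824.
- M. Castiglioni, A. Marchesi, N. Gatti. 2023. Multi-agent contract design: How to commission multiple agents with individual outcomes. *EC*. arXiv:2301.13654.
- N. Cesa-Bianchi, G. Lugosi. 2006. *Prediction, Learning, and Games*. Cambridge University Press.
- S. Dobzinski. 2007. Two randomized mechanisms for combinatorial auctions. *APPROX*.
- S. Dobzinski, N. Nisan, M. Schapira. 2010. Approximation algorithms for combinatorial auctions with complement-free bidders. *Mathematics of Operations Research* 35.
- P. Dütting, T. Ezra, M. Feldman, T. Kesselheim. 2023. Multi-agent contracts. *STOC*.
- M. Feldman, M. Schlesinger, S. Shani. 2026. Settling the complexity landscape of multi-agent contracts with binary actions. arXiv:2609.34665.
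- S. Goel, W. Hann-Caruthers. 2024. Multi-agent contract design with a budget. arXiv:2402.15890.
- A. Gupta, V. Nagarajan, S. Singla. 2017. Adaptivity gaps for stochastic probing: Submodular and XOS functions. *SODA*.
- M. Hardt, G. Rothblum. 2010. A multiplicative weights mechanism for privacy-preserving data analysis. *FOCS*.
- D. Kleitman, K. Winston. 1982. On the number of graphs without 4-cycles. *Discrete Mathematics* 41.
- J. Li, Y. Liu, Y. Zhang. 2025. Adaptivity gaps for stochastic probing with subadditive functions. arXiv:2504.15547.
- V. Mirrokni, M. Schapira, J. Vondrák. 2008. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. *EC*.
- A. Rubinstein. 2016. Beyond matroids: Secretary problem and prophet inequality with general constraints. *STOC*.
- A. Rubinstein, S. Singla. 2017. Combinatorial prophet inequalities. *SODA*.
- A. Rubinstein, S. Singla. 2026. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437.
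- D. Russo, J. Zou. 2016. Controlling bias in adaptive data analysis using information theory. *AISTATS*.
- A. Xu, M. Raginsky. 2017. Information-theoretic analysis of generalization capability of learning algorithms. *NeurIPS*.

## A Proofs Omitted from Sections 2 and 3

We use one observation twice. If $S$ maximizes a subadditive function $f$ minus additive prices $\pi$ over a downward-closed family, then

$$f(B)\ \ge\ f(S)-f(S\setminus B)\ \ge\ \pi(B)\qquad\text{for all }B\subseteq S.\tag{2}$$

**Proof of Lemma 1.** Let $G=g(\boldsymbol\omega)$, which we may assume is positive. Let $v(u)=\max_S\{g(\boldsymbol\omega_S)-u|S|\}$, and let $S_u$ be a maximizer found by a demand query. Then

$$v(G/(2n))\ge G/2,\qquad v(u)=0\ \text{ for }u\ge G,\qquad v(u)-v(2u)\le u|S_u|.$$

Hence one of the $\lceil\log2n\rceil$ values $u=2^jG/(2n)<G$ has $u|S_u|\ge G/(2\lceil\log2n\rceil)$. By (2) and monotonicity, $u\mathbf 1_{S_u}$ supports $\boldsymbol\omega$. No supporting vector sums to more than $G$. ∎

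**Proof of Lemma 2.**

*Part 1.* Independently for each agent, choose item $e$ with probability $z_e/q_e$ and recommend its action. With the remaining probability, recommend an action with $\widehat P=0$. The expected payment is $\sum_ep_ez_e$. The chosen items whose targets are reached are distributed as $X(z)$, and $g$ is monotone.

*Part 2.* For $j\le\kappa$, let $e_i^j$ be the item of agent $i$ with action $a_i$ whose target is the $j$-th non-zero outcome in the support of $F_{i,a_i}$, if there is one. Let $S^j$ be the set of available items among the $e_i^j$. It is a selection with $\mathbb E\,p(S^j)\le P_{\mathbf a}$.

Split the agents according to the index $j$ of their realized outcome. Agent $i$ falls in class $j$ independently of the others, with probability at most $q_{e_i^j}$. Subadditivity and monotonicity give $R_{\mathbf a}\le\sum_j\mathbb E\,g(S^j)$. Take the best $j$.

*Part 3.* Write $\omega_i=Q_i(\xi_i)$ with $Q_i$ non-increasing, and let $k=\lceil\log(n/\rho)\rceil$. For $j\le k$, let $e_i^j=(i,a_i,Q_i(2^{-j}))$, omitting zero targets, and define $S^j$ as before. Then $q_{e_i^j}\ge2^{-j}$.

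Put agent $i$ in class $j$ if $\xi_i\in(2^{-j},2^{-j+1}]$. This has probability $2^{-j}$, and it implies that $\omega_i$ is at most the target of $e_i^j$. Some agent is in no class with probability at most $n2^{-k}\le\rho$. Hence $R_{\mathbf a}\le\rho+\sum_j\mathbb E\,g(S^j)$. ∎

## B Proofs Omitted from Section 4

In all our instances, each agent either idles, at cost $0$ and with outcome $0$, or works. The least payment that induces work equals its cost. A contract is therefore a set of hired agents. We let rewards range in $[0,G]$ and divide rewards and costs by $G$ at the end. A set of agents is *affordable* if its cost is at most $G$.

We use the Chernoff bound $\Pr[Z\ge2x]\le\exp(-x/3)$ for a sum $Z$ of independent indicators with mean at most $x$. We also use that monotone submodular functions are XOS, and that sums and maxima of XOS functions are XOS.

### B.1 Hiding a Planted Reward

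**Lemma 7.** *Let $g_0$ be a fixed XOS function and $f$ a random one, both bounded by $G$. Suppose that each of the following statements fails with probability at most $\pi$.*

- *(a) For any fixed prices, the maximum of $f$ minus prices is at most that of $g_0$ minus prices.*
- *(b) For any fixed affordable $S$, we have $f\le g_0$ on all outcome tuples that vanish outside $S$.*

*Then $g=\max\{g_0,f\}$ has oracles under which any algorithm with $Q$ queries obtains at most the optimal utility for $g_0$, except with probability $(Q+1)\pi$.*

*Proof.* Fix oracles for $g_0$, and let those for $g$ give the same answer whenever it is valid for $g$.

When (a) holds at a demand query, the answer for $g_0$ is valid. For a value or XOS query at $\boldsymbol\omega$, apply (a) with price $0$ on the entries of $\boldsymbol\omega$ and $\infty$ on all other non-zero outcomes. This gives $g(\boldsymbol\omega)=g_0(\boldsymbol\omega)$, so the answer for $g_0$ is again valid.

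Now fix the algorithm's coins and run it on $g_0$. Its queries and its output $S$ do not depend on $f$. Except with probability $(Q+1)\pi$, the run on $g$ is identical, and (b) holds for $S$ if $S$ is affordable. In that case $S$ has the same utility under $g$ and $g_0$. If $S$ is not affordable, its utility is negative. ∎

### B.2 Proof of Theorem 1

Let $d$ be a sufficiently large integer, and set

$$q=d^{-3},\qquad\zeta=\frac{q^2}{2},\qquad k=\Big\lfloor\frac d{10}\Big\rfloor,\qquad b=\Big\lfloor\frac d{14\log d}\Big\rfloor,\qquad J=\Big\lfloor\frac d{5\log d}\Big\rfloor.$$

These symbols are local to this subsection.

**Lemma 8.** *There is a graph $H$ on $2^d$ vertices with the following properties.*

1. *Every set of at least $2^{d/3}$ vertices contains a $k$-clique.*
2. *For every set $S$ of $s$ vertices, there are at most $\exp(4\ln^2(s+1))$ "containers" of size at most $23d$ such that every clique in $S$ lies in one of them.*

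*Proof.* In a uniformly random graph, a fixed set of $s$ vertices has edge density outside $[1/4,3/4]$ with probability at most $2\exp(-s(s-1)/16)$. There are at most $2^{ds}$ such sets. By a union bound, there is a graph $H$ in which every set of at least $20d$ vertices has density in $[1/4,3/4]$.

For Part 1, repeatedly take a vertex of maximum degree in the current set and pass to its neighborhood. While the set has at least $20d$ vertices, each step keeps at least a fifth of them. Since $2^{d/3}5^{-k}\ge20d$, we can take $k$ steps.

For Part 2, let $K\subseteq S$ be a clique, and start from $C=S$. While $|C|\ge20d$, take a vertex $v$ of minimum degree in $H[C]$, breaking ties by a fixed order. If $v\notin K$, delete it from $C$. If $v\in K$, *record* it and replace $C$ by the neighborhood of $v$ in $C$.

Each record shrinks $C$ to at most $3/4$ of its size. So there are at most $\log_{4/3}(s+1)\le3d$ records. The records and the final $C$ together form a container for $K$. The set of records determines the whole run. Hence there are at most $(s+1)^{\log_{4/3}(s+1)}\le\exp(4\ln^2(s+1))$ containers. ∎

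**The gadgets.** For each *level* $j\in[J]$, let

$$w_j=2^dd^{5j}\le2^{2d},\qquad r_j=w_jkb,\qquad\Gamma_j=[w_j]\times V(H)\times[b].$$

Thus $\Gamma_j$ consists of $w_j$ copies of $H$ in which every vertex is a *block* of $b$ points, and $|\Gamma_j|\le2^{4d}$. A *pattern* is obtained by choosing a $k$-clique in every copy and taking all the points in the blocks of these cliques. Every pattern has $r_j$ points.

A *$q$-sample* of a set keeps each element independently with probability $q$.

**Lemma 9.**

1. *A set containing each point of $\Gamma_j$ independently with probability at least $\zeta$ contains a pattern with probability at least $3/4$.*
2. *Let $S\subseteq\Gamma_j$ with $|S|\le d^7r_j$. Except with probability $\exp(-w_j)$, a $q$-sample of $S$ meets every pattern in at most $\chi r_j$ points, where*
$$\chi=\frac{400\ln d}{kb}=O\Big(\frac{\log^2d}{d^2}\Big).$$

*Proof.* For Part 1, a block is entirely present with probability at least $\zeta^b\ge d^{-7b}\ge2^{-d/2}$. By the Chernoff lower-tail bound, every copy has at least $2^{d/3}$ such blocks, except with probability $w_j\exp(-2^{d/2}/8)$. Apply Lemma 8(1).

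For Part 2, let $S$ have $s_x$ points in copy $x$. Let $Z_x$ be the largest number of sampled points in the blocks of a clique of that copy. Apply Lemma 8(2) to the vertices that $S$ touches. The blocks of a container have at most $23db\le d^2$ points, so

$$\mathbb E\,d^{Z_x}\le\exp(4\ln^2(s_x+3))\,(1+qd)^{d^2}\le\exp(4\ln^2(s_x+3)+1).$$

The $Z_x$ are independent, $\ln^2$ is concave on $[3,\infty)$, and the average of $s_x+3$ is at most $d^9$. Hence

$$\mathbb E\,d^{\sum_xZ_x}\le\exp\big(w_j(324\ln^2d+1)\big).$$

By Markov's inequality, $\sum_xZ_x\ge400w_j\ln d=\chi r_j$ has probability at most $\exp(-w_j)$. ∎

**Linking the levels.** The agents form disjoint sets $N_1,\dots,N_J$, each of size $n_0=2^{9d}$. Thus $n=Jn_0\le2^{10d}$ and $\log n=\Theta(d)$.

A *history* of length $j$ is a sequence $(x_1,A_1,\dots,x_j,A_j)$, where $x_i\in[n_0^2]$ and $A_i$ is a pattern of $\Gamma_i$. A *slot* of level $j$ is a history of length $j-1$ followed by an index $x_j\in[n_0^2]$. Since $\Gamma_i$ has at most $2^{dr_i}$ patterns, the number $K_j$ of slots of level $j$ satisfies

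$$\log K_j\le18d^2+2r_j/d^4\le qr_j/100.\tag{3}$$

We give every slot $\sigma$ of level $j$ a map $\varphi_\sigma:\Gamma_j\to N_j$. The slot is *heavy* for a set $S$ if $|\varphi_\sigma^{-1}(S)|\ge r_j$.

**Lemma 10.** *The maps can be chosen so that the following hold at every level $j$.*

1. *For every $Z\subseteq N_j$ with $|Z|\ge\zeta n_0$, every history of length $j-1$ extends to a slot whose map is injective and sends some pattern into $Z$.*
2. *Every $S\subseteq N_j$ with $|S|\le d^7r_j$ has fewer than $d^8$ heavy slots.*

*Proof.* Choose all the maps independently and uniformly at random.

A map is injective except with probability $|\Gamma_j|^2/n_0\le2^{-d}$. By Lemma 9(1), a given slot therefore works for a given $Z$ with probability at least $1/2$. Each level has at most $4^{n_0}$ pairs of a history and a set $Z$. So Part 1 fails with probability at most $J\,4^{n_0}2^{-n_0^2}=o(1)$.

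For Part 2, note that $d^7r_j\le2^{3d}$. A given slot is heavy for a given $S$ with probability at most

$$(|\Gamma_j|\,|S|/n_0)^{r_j}\le2^{-2dr_j}.$$

There are at most $2^{10d^8r_j}$ sets $S$. By (3), the probability that one of them has $d^8$ heavy slots is at most

$$2^{10d^8r_j}\big(K_j2^{-2dr_j}\big)^{d^8}\le2^{(10-d)d^8r_j}.$$

The sum over all levels is $o(1)$. ∎

**Construction.** Fix such maps. A working agent of $N_j$ costs $q^2/r_j$ and succeeds with probability $q$. We view rewards as functions of the set $X$ of successful agents.

A history of length $J$ has slots $\sigma_1,\dots,\sigma_J$. It defines $B_j=\varphi_{\sigma_j}(A_j)$ if this map is injective, and $B_j=\varnothing$ otherwise. Let

$$g_0(X)=\max_{\text{histories}}\ \sum_j\frac{2|X\cap B_j|}{r_j}+\sum_j\frac{\min\{|X\cap N_j|,\,qr_j\}}{r_j}.$$

The planted set $S_j^*$ contains each agent of $N_j$ independently with probability $r_j/(qn_0)$. Let

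$$f(X)=\sum_j\frac{\min\{|X\cap S_j^*|,\,r_j\}}{r_j}.$$

Both functions are XOS and bounded by $G=3J$. The reward is $g=\max\{g_0,f\}$.

**Completeness.** With probability $1-o(1)$, every $|S_j^*|$ lies between $0.9r_j/q$ and $1.1r_j/q$. Hiring all the planted agents then gives expected reward at least $J/2$ at cost at most $2qJ$. Dividing by $G$ gives Part 1 of the theorem.

**The planted sets are hidden.** For any fixed $Z\subseteq N_j$ with $|Z|<\zeta n_0$, the mean of $|Z\cap S_j^*|$ is at most $qr_j/2$. So, except with probability $\exp(-qr_j/6)$,

$$|Z\cap S_j^*|\le qr_j.\tag{4}$$

An affordable set $S$ has $|S\cap N_j|\le3Jr_j/q^2\le d^7r_j<\zeta n_0$. If (4) holds for all the sets $S\cap N_j$, then $f$ is at most the second sum in $g_0$ on all subsets of $S$. This is condition (b) of Lemma 7.

For condition (a), fix prices, and let $Z_j$ be the set of agents of $N_j$ with price below $1/r_j$. Call level $j$ *dense* if $|Z_j|\ge\zeta n_0$, and suppose that (4) holds for $Z_j$ at every other level. Some maximizer $X$ of $f$ minus prices has $X\cap N_j\subseteq Z_j\cap S_j^*$ for all $j$. We build a history and a set $X'$ level by level.

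- At a dense level, use Lemma 10(1) to obtain $B_j\subseteq Z_j$ of size $r_j$, and put $B_j$ in $X'$. It contributes at least $2$ to $g_0$ and has price at most $1$. The same level contributes at most $1$ to $f$.
- At any other level, extend the history arbitrarily and put $X\cap N_j$ in $X'$. By (4), it contributes as much to the second sum in $g_0$ as it does to $f$.

Thus $X'$ is at least as profitable under $g_0$ as $X$ is under $f$. So Lemma 7 applies with $\pi=J\exp(-qr_1/6)$. Since $qr_1\ge d^22^d$ and $Q\le\exp(2^d)$, we have $(Q+1)\pi=o(1)$.

**Soundness.** It remains to bound the optimal utility for $g_0$. Fix an affordable $S$, and let $X$ be a $q$-sample of it. By Lemma 10(2), $S$ has at most $Jd^8$ heavy slots. Except with probability $\exp(-2^d)$, the following statements hold together.

1. For every non-heavy slot $\sigma$ of level $j$, the set $X$ has at most $2qr_j$ agents in the image of $\varphi_\sigma$. This follows from the Chernoff bound and (3), since $S$ has fewer than $r_j$ agents there.
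2. For every heavy slot of level $j$ and every $i<j$, the set $B_i$ defined by the slot's history has $|X\cap B_i|\le2qr_i$. This follows from the Chernoff bound, since there are at most $J^2d^8$ such sets and they do not depend on $X$.
3. For every heavy slot $\sigma$ of level $j$ with an injective map, and every pattern $A$, we have $|X\cap\varphi_\sigma(A)|\le\chi r_j$. This is Lemma 9(2) applied to $\varphi_\sigma^{-1}(S)$.

Take any history of length $J$, and let $j$ be the last level whose slot is heavy, if there is one. Statement 2 bounds the levels before $j$, Statement 3 bounds level $j$, and Statement 1 bounds all remaining levels. Therefore

$$g_0(X)\le2\chi+4qJ+qJ=O(\log^2d/d^2).$$

The exceptional event adds at most $G\exp(-2^d)$ to the expectation. After dividing by $G=3J$, the optimal utility for $g_0$ is $O(\log^3d/d^3)$.

By Lemma 7 and averaging, some choice of the planted sets satisfies both parts of the theorem. ∎

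### B.3 Proof of Theorem 2

Let $n$ be a large 16th power, and set $r=n^{1/4}$, $k=n^{1/8}$, and $G=3r$. Write $|\boldsymbol\omega|$ for the number of non-zero outcomes in $\boldsymbol\omega$.

In both parts, $S^*$ includes agents independently and $f(\boldsymbol\omega)=\min\{|\boldsymbol\omega_{S^*}|,r\}$. Call a fixed set $Z$ *small* if $\mathbb E|Z\cap S^*|\le1$. A small set has $|Z\cap S^*|\le k$, except with probability $\pi=1/k!$, and $(Q+1)\pi=o(1)$.

In both parts, affordable sets are small and $g_0\ge\min\{|\boldsymbol\omega|,k\}$. So condition (b) of Lemma 7 holds. We check condition (a) and compute the utilities. Each claim then follows by dividing by $G$ and averaging over $S^*$.

**Part 1.** A working agent succeeds with probability $\epsilon$ and costs $(1-\epsilon)\epsilon$. Each agent is in $S^*$ with probability $r/(2\epsilon n)$. Affordable sets have at most $4r/\epsilon$ agents, so they are small.

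With probability $1-o(1)$, hiring $S^*$ gives an expected number of successes in $[0.45r,0.55r]$. The truncation at $r$ then loses $o(1)$, so the utility is at least $\epsilon r/3$.

A random map $N\to[2r]$ gives a fixed set of $9r$ agents fewer than $r$ distinct values with probability at most $2^{2r}2^{-9r}\le1/2$. Hence there are maps $\psi_1,\dots,\psi_{n+1}$ such that every set of $9r$ agents has at least $r$ distinct values under one of them. Let

$$g_0(X)=\max_j|\psi_j(X)|+\min\{|X|,k\}.$$

Given prices, let $Z$ be the $10r$ cheapest agents, which form a small set. Some maximizer $X$ for $f$ has $X\subseteq S^*$ and $|X|\le r$. Replace $X\setminus Z$ by equally many agents of $Z\setminus X$ that have distinct values under some $\psi_j$. The price does not increase. If $|Z\cap S^*|\le k$, the new set has $g_0$-value at least $|X|$. This proves (a).

To bound the optimum for $g_0$, fix a hired set and a map $\psi_j$. A fiber with $s$ hired agents has $Y\sim\mathrm{Bin}(s,\epsilon)$ successes. Let $\Delta=\mathbf 1[Y\ge1]-(1-\epsilon)Y$. Then $\Delta=\epsilon$ if $Y=1$, and $\Delta\le-1/2$ if $Y\ge2$. Since $\Pr[Y=2]\ge\Pr[Y=1](s-1)\epsilon/2$,

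$$\mathbb E\exp(\Delta)\le1+\epsilon\Pr[Y=1]\Big(2-\frac{s-1}6\Big)\le1+24\epsilon^2.$$

The last step holds because the bracket is non-positive for $s\ge13$, while $\Pr[Y=1]\le12\epsilon$ otherwise.

The $2r$ fibers of each map are independent. By Jensen's inequality, the expected maximum over the maps of $\sum\Delta$ is at most $\ln(n+1)+48\epsilon^2r$. So the utility is at most $k+\ln(n+1)+48\epsilon^2r=O(\epsilon^2r)$.

**Part 2.** A working agent costs $4/\kappa$ and produces one of $\kappa$ unit vectors uniformly at random. Each agent is in $S^*$ with probability $r/n$. Affordable sets have at most $\kappa r$ agents, so they are small. With probability $1-o(1)$, hiring $S^*$ gives reward at least $0.9r$ at cost at most $4.4r/\kappa$.

Let $n_j(\boldsymbol\omega)$ count the agents whose outcome is the $j$-th unit vector, and let

$$g_0(\boldsymbol\omega)=2\max_j\min\{n_j(\boldsymbol\omega),r\}+\min\{|\boldsymbol\omega|,k\}.$$

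Given prices, let $Z$ be the set of agents with a non-zero outcome priced below $1$. If $|Z|\ge\kappa r$, then $r$ of them share such an outcome, which gives profit at least $r\ge\max f$ under $g_0$. Otherwise $Z$ is small. Some maximizer for $f$ vanishes outside $Z\cap S^*$, and the second term of $g_0$ matches it when $|Z\cap S^*|\le k$. This proves (a).

If $s\le\kappa r$ agents are hired, the variances of the $n_j$ sum to at most $s$. Hence $\mathbb E\max_jn_j\le s/\kappa+\sqrt s$. The utility under $g_0$ is therefore at most $2\sqrt{\kappa r}+k=O(rn^{-1/16})$. ∎

## C Proofs Omitted from Section 5

**Proof of Lemma 3.**

*Part 1.* The zero plan, or a plan with $z_e=q_e$ on a single item, has profit $h$.

For the second plan, choose for each agent a rare item maximizing $q_e(g_e-(1+\epsilon)p_e)$, provided that this value is positive, and set $z_e=q_e$. Let $\Sigma$ be the sum of these values. Given that a chosen item is in $X(z)$, it is the only item there with probability at least $1-\epsilon/2\ge1/(1+\epsilon)$. So $\Phi(z)\ge\Sigma/(1+\epsilon)\ge\Sigma/2$.

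Now let $S$ be a selection with marginals $x$. By subadditivity, $g(S)$ is at most the value of its common part plus the sum of $g_e$ over its rare items. Since $x$ is a plan and $\beta\ge1$,

$$\mathbb E\big[g(S)/\beta-(1+\epsilon)p(S)\big]\le\Pi+\sum_{e\text{ rare}}x_e\big(g_e-(1+\epsilon)p_e\big)\le\Pi+\Sigma.$$

*Part 2.* If $h=0$, subadditivity gives $\Pi=0$. So $h>0$.

Every common item has $g_e-p_e\le h/q_e\le2nh/\epsilon$. By subadditivity, $V(u)=0$ for $u\ge2nh/\epsilon$. Also $V(h/(2n))\ge V(0)-h/2$.

Passing from $u$ to $2u$ raises the charge for an item of $E^u$ by at most $u$, and leaves the other charges unchanged. Hence $V(u)-V(2u)\le u|S_u\cap E^u|$. Summing over $\mathcal U$ and taking expectations gives

$$\sum_{u\in\mathcal U}u\,\mathbb E|S_u\cap E^u|\ge\Pi-h/2\ge\Pi/2.$$

Since $|\mathcal U|\le\log(8n^2/\epsilon)\le3L$, some $u$ has $ur\ge\Pi/(6L)$. The last inequality of the claim follows from $\Pi>h$ and $u<2nh/\epsilon$.

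*Part 3.* Apply (2) to $g/\beta$ and $S_u$. ∎

**Proof of Lemma 4.** An entry grows only while it is below $\Lambda/2$, and it grows by at most $b\le\Lambda/2$ per step. So all entries are at most $\Lambda$. The vector $t$ is an average of $n$ supporting vectors, so $t(B)\le g(B)$.

Let $v_e=p_e+u\le b$, and let $M'$ be the set queried in some step. By Lemma 3(3) and monotonicity, the vector equal to $\beta v_e$ on $Y\cap M'$ and to zero elsewhere supports $M'$. So the oracle's answer sums to at least $v(Y\cap M')$. This remains true after scaling, because $v(Y\cap M')\le nb$.

At most $2t(M)/\Lambda$ items ever reach $\Lambda/2$, where $t$ is the final vector. Averaging over the steps gives

$$t(M)\ge v(Y)-\frac{2b}\Lambda\,t(M)=v(Y)-\frac\epsilon{30}\,t(M).$$

Therefore

$$t(M)\ge\Big(1-\frac{\epsilon}{30}\Big)v(Y)\ge v(Y)-\frac{\epsilon b}{30}|Y|=p(Y)+0.9\,u|Y|.\qquad∎$$

**Proof of Lemma 5.** Fix a round. If an item $e\in D\cap E_i$ is blocked, then $\xi_i\le q_e<\theta_i$. Since $D$ is consistent, it suffices to bound the mean of

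$$Z(\xi,\theta)=|\{i:\xi_i<\theta_i\}|.$$

Let $\xi'$ be an independent copy of $\xi$, and measure information in nats. The Donsker–Varadhan inequality gives

$$\mathbb E\,Z(\xi,\theta)\le I(\xi;\theta)+\ln\mathbb E\exp Z(\xi',\theta).$$

For fixed $\theta$, the last expectation is at most $\prod_i(1+2\theta_i)\le\exp(2W)$, because $\sum_i\theta_i=W$.

The loop of Algorithm 1 accesses $\xi$ only through the samples $Y^1,\dots,Y^\tau$. Thus $\theta$ is a function of these samples and of the coins used to draw the sets $X$. These coins are independent of $\xi$. Hence $I(\xi;\theta)$ is at most the entropy of $(Y^1,\dots,Y^\tau)$.

Each $Y^s$ is described by at most $\nu$ indicators whose means sum to $\delta r$. The binary entropy function is concave, and its value at $x$ is at most $x\ln(3/x)$. So each $Y^s$ has entropy at most $\delta r\ln(3\nu/(\delta r))$. Summing over the $\tau$ rounds proves the lemma. ∎

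**Proof of Lemma 6.** Fix a round $s$, and condition on $\xi$ and on all earlier rounds. Let bars denote the conditional expectations. Write $z=z^s$, $\Phi_s=\Phi(z)$, and $G_s=\mathbb E\,g(X(z))$. Let $k_s$ be the number of blocked items of $D$, and let $t=\mathrm{Flat}(M)$.

*The two parts of $M$.* Under this conditioning, the draws for different agents are independent. For $e\in E_i$, the number $\sigma_e$ depends only on the draws of agents other than $i$. Moreover, $t_e=\sigma_e$ whenever $e\in M$.

An item $e\in D$ lies in $Y$ with probability $\delta$. An item $e$ lies in $M\setminus Y$ with probability at least $(1-\delta)z_e$. By Lemma 4, $t(M\setminus Y)\le g(M\setminus Y)\le g(X)$. Therefore

$$\overline{t(Y)}=\delta\sum_{e\in D}\bar\sigma_e,\qquad(1-\delta)\sum_ez_e\bar\sigma_e\le\overline{t(M\setminus Y)}\le G_s.\tag{5}$$

*The learner's gain.* Since $\sum_ez_e\le W$ and $\sigma_e\le\Lambda$, the second part of (5) gives

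$$\sum_e\mu_e\bar\gamma_e=\frac1W\sum_ez_e(\bar\sigma_e-p_e)\le\frac{\Phi_s}W+\delta\Lambda.\tag{6}$$

*The prophet's gain.* Lemma 4 gives $\overline{t(M)}\ge\delta\,(p(D)+0.9u|D|)$. Also $G_s\le\Phi_s+bW$, and blocking an item lowers its gain by at most $\Lambda$. Together with (5), this yields

$$\sum_{e\in D}\bar\gamma_e\ge0.9u|D|-\frac{\Phi_s+bW}\delta-\Lambda k_s.\tag{7}$$

*Regret.* All gains lie in $[-\Lambda,\Lambda]$, and $\ln|E^u|\le L$. The exponential-weights bound [Cesa-Bianchi and Lugosi 2006, Theorem 2.2] holds for every sequence of gains. It gives, for each $e\in E^u$,

$$\frac1\tau\sum_s\gamma^s_e\ \le\ \frac1\tau\sum_s\sum_{e'}\mu^s_{e'}\gamma^s_{e'}+\Lambda\sqrt{2L/\tau}.$$

The last term is at most $u/10$. Sum this inequality over $e\in D$, take expectations, and substitute (6) and (7). This is valid because $D$ is determined by $\xi$. With $s$ uniformly random, we obtain

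$$\mathbb E\Big[\Big(\frac{|D|}W+\frac1\delta\Big)\Phi_s\Big]\ \ge\ 0.8\,ur-\delta\Lambda r-\frac{bW}\delta-\Lambda\,\mathbb E\,k_s.\tag{8}$$

*The error terms.* For small $c_0$, we have $\delta\Lambda\le u/10$. The assumption on $W$ gives $bW/\delta\le ur/10$ and $2\Lambda W\le ur/20$. The assumption on $r$ gives

$$\ln\frac{3\nu}{\delta r}\le10L+\ln(1/c_0).$$

Since $\Lambda\tau\delta=O(c_0u/L)$, a small enough absolute constant $c_0$ ensures

$$\Lambda\tau\delta r\ln\frac{3\nu}{\delta r}\le\frac{ur}{20}.$$

By Lemma 5, $\Lambda\,\mathbb E\,k_s\le ur/10$. So the right-hand side of (8) is at least $ur/2$. Multiplying by $W$ concludes the proof. ∎

**Proof of Theorem 3.** Let $\rho'=\rho/8$ and $T=c\epsilon^7\,\mathrm{VAL}/L^3\ge0$, where $c=\min\{1/4,\,c_0/2880\}$. We show that, with high probability, the algorithm returns a profile with

$$\mathrm{util}\ \ge\ T-\rho/2.\tag{9}$$

Utilities are at most $1$. Hence a random profile with expected utility at least $T$ has utility at least $T-\rho'$ with probability at least $\rho'/2$.

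Suppose first that $\Pi\le\mathrm{VAL}/2$ or $\Pi\le h$. Then one of the two plans of Lemma 3(1) has profit at least $\mathrm{VAL}/4\ge T$. By Lemma 2(1), the observation above applies to a profile sampled from it.

Otherwise, take $u$ and $r$ from Lemma 3(2). The algorithm tries a value $W\in(\epsilon\delta r/60,\ \epsilon\delta r/30]$. Consider one run of Learn$(u,W)$ followed by sampling a profile. Reweight its probability space proportionally to $|D|+W/\delta$.

This weight is at most $2n$, and its mean lies in $[r,2r]$. By Lemma 6 and Lemma 2(1), the expected utility under the new measure is at least

$$\frac{uW}4\ \ge\ \frac{\epsilon\delta\,\Pi}{1440L}\ \ge\ T.$$

The density of the new measure is at most $2n/r\le24n^2L/\epsilon$. So, under the original measure, the utility is at least $T-\rho'$ with probability at least $\rho'\epsilon/(48n^2L)$.

In both cases, polynomially many repetitions produce a profile with utility at least $T-\rho'$ with high probability. Payments are known exactly, and Hoeffding's inequality lets us estimate all the rewards within $\rho'$. This proves (9).

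Finally, Lemma 2(2) gives $\mathrm{VAL}\ge R_{\mathbf a}/(\beta\kappa)-(1+\epsilon)P_{\mathbf a}$ for every $\mathbf a$. For scalar outcomes, use Lemma 2(3) with $\rho/2$ instead. ∎

## D Proofs Omitted from Section 6

**Proof of Corollary 2.** Subtract from each agent's weights their minimum over the inducible actions. This shifts both sides of (1) equally. The new weights are non-negative, and each agent has an action of weight zero.

Apply Theorem 3 with $\epsilon=1$, reward $\lambda_{\boldsymbol\vartheta}g$, and these weights in place of $\widehat P$. The oracles for $\lambda_{\boldsymbol\vartheta}g$ are obtained by scaling. Since $2c/L^3\le1$, we obtain (1) with $\alpha=c/(\beta\kappa L^3)$. The reduction makes polynomially many calls, so all of them succeed with high probability. ∎

**Proof of Corollary 3.** We may assume $\mathrm{OPT}\ge\rho$. By trying powers of two, we may also assume that we know a number $x$ with

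$$\frac{\mathrm{OPT}}{8\beta B}\le x\le\frac{\mathrm{OPT}}{4\beta B}.$$

View element $i$ as an agent whose work requires payment $xc_i$ and succeeds when $\xi_i\le q_i$. The active elements probed by an optimal policy form a selection $S$. The decision to probe $i$ is independent of $\xi_i$, so $\mathbb E\,p(S)\le xB$. With $\epsilon=1$, this gives $\mathrm{VAL}\ge\mathrm{OPT}/(2\beta)$.

Let $R(Z)$ be the expected reward from probing $Z$, and let $C(Z)$ be its cost. By (9), we find a set $Z$ with

$$R(Z)\ge T-\rho/2+xC(Z),\qquad T=\Omega\big(\mathrm{OPT}/(\beta\log^3n)\big).$$

Partition $Z$ greedily into at most $1+2C(Z)/B$ parts, each of cost at most $B$. Since $R$ is subadditive, some part has value at least

$$\frac{T-\rho/2+xC(Z)}{1+2C(Z)/B}\ \ge\ \min\Big\{T-\frac\rho2,\ \frac{\mathrm{OPT}}{16\beta}\Big\}.$$

Sampling identifies the best part up to a further loss of $\rho/2$.

For the lower bound, take the instances of Theorem 1 with a budget $B=O(1/\log^3n)$ that covers the planted team. The optimal value is at least $1/6$. A feasible set has expected reward at most its utility plus $B$. So the set returned by the algorithm has value $O((\log\log n/\log n)^3)$ with probability $1-o(1)$. The failure probabilities in Section B.2 are at most $\exp(-n^{\Omega(1)})$, so the same bound holds in expectation. ∎
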